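\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{theo}{Theorem}
\swapnumbers
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\X}{\mathfrak X}
\newcommand{\J}{\mathfrak J}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ttop}{top}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{On the $U$-constituents and the Standard Basis of\\
Two-part Unipotent Specht Modules}
\author{Claude}
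\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the lower unitriangular subgroup of $GL_n(q)$ and let $S^\lambda$
be the unipotent Specht module for $\lambda=(n-m,m)$. Guo proved that the
irreducible $U$-constituents of $S^\lambda$ of dimension $q^c$ are counted by a
polynomial in $q$, and that $S^\lambda$ has an integral standard basis adapted
to its $U$-isotypic components. We give a short proof of her theorem which
treats all characteristics prime to $q$ at once. One induction on $n$ reduces
the problem to finding the fixed points of an explicit operator on squarefree
polynomials, and these have a basis consisting of products of linear forms. As
a consequence we obtain a product formula for the standard basis vectors, and
we recover the rank polynomials of Brandt, Dipper, James and Lyle.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, let $G=GL_n(q)$, and let $U\leqslant G$
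consist of the lower unitriangular matrices. Conjectures associated with Higman
\cite{higman}, Lehrer \cite{lehrer} and Isaacs \cite{isaacs} predict, with
increasing precision, that the irreducible characters of $U$ are counted by
polynomials in $q$. Since the Steinberg module restricts to the regular
$U$-module, all three are contained in the following statement about the
unipotent Specht modules $S^\lambda$, $\lambda\vdash n$.

\begin{conj}[Guo \cite{guo}]
For fixed $\lambda$ and $c$, the irreducible constituents of
$\Res^G_US^\lambda$ of dimension $q^c$ are counted by a polynomial in $q-1$
with non-negative integer coefficients.
\end{conj}

A second problem asks for an analogue of the standard basis of a Specht module
for the symmetric group.

\begin{conj}[Dipper--James, see \cite{dj,guo}]
The module $S^\lambda$ has a basis, independent of the coefficient field, which
is partitioned into sets indexed by the standard $\lambda$-tableaux
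$\mathfrak t$. The set indexed by $\mathfrak t$ has $r_{\mathfrak t}(q)$
elements, where $r_{\mathfrak t}\in\Z[t]$ and $r_{\mathfrak t}(1)=1$.
\end{conj}

For $\lambda=(n-m,m)$ the second conjecture is a theorem of Brandt, Dipper,
James and Lyle \cite{bdjl}. The main theorem of \cite{guo} settles both
conjectures for these partitions by means of a single integral basis. Its proof
analyses a monomial action of certain subgroups of $U$, shows by character sums
that the orbit modules are $U$-invariant, transfers linear relations to smaller
partitions in characteristic zero, and then removes denominators. It relies on
James's dimension formula \cite{james} and on Lyle's theorem on leading terms
\cite{lyle}. Recently Andrews \cite{andrews} used Harish-Chandra theory to
construct bases of $S^\lambda$ and of its $U$-fixed vectors for all $\lambda$.
This solves a numerical form of the standard basis problem, which does not ask
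for the leading terms or the $U$-constituents considered here.

In this paper we reprove Guo's theorem in full (Theorem \ref{main}) without
these calculations and without the two results just quoted. We consider
subspaces of all dimensions together, and the operator $Z$ which sends a
subspace to the sum of all its subspaces. One induction splits the permutation
module into tensor products $W_\p\otimes P_R$, where $U$ acts irreducibly on the
first factor and $Z$ acts on the second (Theorem \ref{dec}). The homogeneous
fixed points of $Z$ in $P_R$ can then be written down (Proposition
\ref{fixed}). We divide only by powers of $q$, so integrality needs no separate
argument.

Several ingredients come from earlier work. The idempotent basis is that of
\cite{dj,guo}. Patterns, the classification of the constituents by filled
patterns, and the idea of reducing to the empty pattern are Guo's. The splitting
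in Lemma \ref{split} is Srinivasan's linear form of the Goldman--Rota recurrence
\cite{sri}, which he used over $\mathbb C$ to construct an orthogonal Jordan
basis for the up operator; the underlying decomposition by characters of a
transvection group already appears in \cite{james}. Taking dimensions in Theorem
\ref{dec} gives an identity of Deodhar and Srinivasan \cite{ds} (see also
\cite{fs}), and Watanabe \cite{wat} has a related decomposition involving rook
placements and $U_q(\widehat{\mathfrak{sl}}_2)$. Our products of linear forms
are a version of the Temperley--Lieb cup vectors, cf.\ \cite{fk}, and Lemma
\ref{half} is a M\"obius function argument of the kind used for null designs,
cf.\ \cite{fp,cho}. What we add is that one decomposition is compatible with
$U$, with $Z$ and with the idempotent basis simultaneously, so that the cup
vectors give the entire standard basis. All of these ingredients are proved
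below.

Throughout, $F$ is an integral domain which contains $1/p$ and a primitive
$p$-th root of unity, and $\theta:(\F_q,+)\to F^\times$ is a nontrivial
character. The cases of interest are fields and the ring
$\Lambda=\Z[1/p,e^{2\pi i/p}]$. Fourier inversion on finite $\F_q$-spaces is
valid over $F$. For such a space $V$ let $M(V)$ be the free $F$-module with
basis the symbols $[X]$, where $X$ runs through all subspaces of $V$, and put
\[
Z[X]=\sum_{Y\subseteq X}[Y].
\]
Let $\lambda=(n-m,m)$ with $0\leqslant m\leqslant n/2$, and let
$M^\lambda\subseteq M(\F_q^n)$ be spanned by the $m$-dimensional subspaces. As
in \cite{guo}, we work with the following description of $S^\lambda$.

\begin{theo}[James \cite{james}]
If $F$ is a field, then $S^\lambda$ is the intersection of the kernels of the
maps $[X]\mapsto\sum_{Y\subseteq X,\,\dim Y=i}[Y]$ on $M^\lambda$, for
$0\leqslant i<m$.
\end{theo}

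In other words,
\[
S^\lambda=\{v\in M^\lambda\mid Zv=v\},
\]
and we take this as the definition of $S^\lambda$ for every $F$.

\section{$U$-module structure of $M(V)$}

\subsection{Normal form and idempotent basis}

For the induction we allow any finite set $N$ of positive integers as index
set. Let $V_N$ be the $\F_q$-space with basis $\eps_i$, $i\in N$, and put
$M_N=M(V_N)$. The unitriangular group $U_N$ acts on the right. It consists of
the linear maps which preserve the position and the value of the last nonzero
coordinate of each nonzero vector. For $N'\subseteq N$ we embed $U_{N'}$ in
$U_N$ by letting it fix the other basis vectors.

For $B\subseteq N$ put
$\J_B=\{(b,a)\mid b\in B,\ a\in N\setminus B,\ a<b\}$. By row reduction, each
subspace $X\subseteq V_N$ has a unique basis of the form
\[
\eps_b+\sum_{a:\,(b,a)\in\J_B}X_{ba}\,\eps_a\qquad(b\in B),
\]
for a unique set $B$. Let $\X_B$ be the set of subspaces belonging to $B$. We
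identify them with the arrays $(X_{ba})$ indexed by $\J_B$, and read entries
outside $\J_B$ as zero. The span of $\X_B$ in $M_N$ is the \textbf{batch} of
$B$.

\begin{Defn}
For $L\in\X_B$ put
\[
e_L=q^{-|\J_B|}\sum_{X\in\X_B}\theta(-\langle L,X\rangle)[X],
\qquad\text{where }\langle L,X\rangle=\sum_{b,a}L_{ba}X_{ba}.
\]
\end{Defn}

By Fourier inversion these elements form a basis of the batch. Letting $B$ vary
we obtain the \textbf{idempotent basis} of $M_N$.

\subsection{Patterns}

\begin{Defn}
A \textbf{pattern} $\p$ on $N$ is a set of pairs $(b,a)$ of elements of $N$,
with $a<b$, no two of which have an element in common. It is \textbf{filled} if
each pair carries a value in $\F_q^\times$. Let $R(\p)$ be the set of elements
of $N$ lying in no pair, and put
\[
d(\p)=\sum_{(b,a)\in\p}\#\{i\in N\mid a<i<b\}
-\#\{((b,a),(b',a'))\in\p^2\mid a<a'<b<b'\}.
\]
\end{Defn}

Gaussian elimination, starting from the bottom row, attaches a filled pattern
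to each array.

\begin{Defn}\label{pat}
For $L\in\X_B$ define $\p(L)\subseteq\J_B$ as follows. If $N=\emptyset$, it is
empty. Otherwise let $n=\max N$.
\begin{itemize}
\item[(a)] If $n\notin B$ or all $L_{na}$ are zero, let $\bar L$ be the
restriction of $L$ to the index set $N\setminus\{n\}$, and put
$\p(L)=\p(\bar L)$.
\item[(b)] Otherwise let $j$ be minimal with $\alpha=L_{nj}\neq0$. Define an
array for the subset $B\setminus\{n\}$ of $N\setminus\{j,n\}$ by
$\bar L_{ba}=L_{ba}-\alpha^{-1}L_{bj}L_{na}$ $(a<b)$. Then $\p(L)$ consists of
$\p(\bar L)$ and the pair $(n,j)$ with value $\alpha$.
\end{itemize}
Put $C(L)=B\cap R(\p(L))$. Thus $B$ is the disjoint union of $C(L)$ and the set
of larger members of the pairs of $\p(L)$.
\end{Defn}

\begin{Remark}\label{trunc}
A \textbf{truncated operation} adds a multiple of a column to a later column, or
of a row to an earlier row, and discards entries outside $\J_B$. Step (b) uses
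such operations to clear first the rest of row $n$ and then the rest of column
$j$. Hence truncated operations carry $L$ to the array whose nonzero entries are
given by $\p(L)$. So $\p(L)$ is the filled pattern which \cite{guo} attaches to
the orbit of $e_L$.
\end{Remark}

\subsection{Removing the last coordinate}

Let $n=\max N$, $N'=N\setminus\{n\}$ and $H=V_{N'}$. Then
$U_N=A\rtimes U_{N'}$, where $A=\{t_h\mid h\in H\}$ and $t_h$ fixes $H$
pointwise and sends $\eps_n$ to $\eps_n+h$. For a linear form $f\in H^*$ define
\[
T_f:M(\ker f)\to M_N,\qquad
T_f[Y]=\sum_{h\in H/Y}\theta(-f(h))\,[Y+\F_q(\eps_n+h)].
\]
Write $f^u(h)=f(hu^{-1})$. A change of the summation variable gives
\begin{equation}\label{act}
(T_fv)t_h=\theta(f(h))\,T_fv,\qquad (T_fv)u=T_{f^u}(vu)
\qquad(h\in H,\ u\in U_{N'}).
\end{equation}

\begin{Lemma}\label{split}
The maps $T_f$ are injective, and
$M_N=M(H)\oplus\bigoplus_{f\in H^*}T_fM(\ker f)$. Moreover
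\[
ZT_f=T_fZ\quad(f\neq0),\qquad ZT_0[Y]=T_0Z[Y]+|H/Y|\,Z[Y].
\]
\end{Lemma}

\begin{proof}
A subspace not contained in $H$ equals $Y+\F_q(\eps_n+h)$ for a unique
$Y\subseteq H$ and a unique $h\in H/Y$. For fixed $Y$, the elements $T_f[Y]$
with $f(Y)=0$ are the Fourier transforms of these basis vectors. This proves the
first sentence.

The subspaces of $Y+\F_q(\eps_n+h)$ are the $Y'\subseteq Y$, and the
$Y'+\F_q(\eps_n+h')$ with $Y'\subseteq Y$ and $h'\in H/Y'$ lying over $h$.
Multiply by $\theta(-f(h))=\theta(-f(h'))$ and sum over $h\in H/Y$. Those of the
second kind contribute $T_fZ[Y]$. Those of the first kind contribute $Z[Y]$
times $\sum_h\theta(-f(h))$, and this sum is $|H/Y|$ if $f=0$ and zero
otherwise.
\end{proof}

\subsection{The decomposition of $M_N$}

\begin{Defn}
For a finite set $R$ of positive integers let $P_R$ be the $F$-span of the
squarefree monomials $x^C=\prod_{c\in C}x_c$, $C\subseteq R$. Define a linear
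map $z:P_R\to P_R$ by
\[
z(x^C)=\prod_{c\in C}\big(x_c+q^{\rho_C(c)}\big),\qquad
\rho_C(c)=\#\{a\in R\setminus C\mid a<c\}.
\]
\end{Defn}

\begin{Theorem}\label{dec}
For the filled patterns $\p$ on $N$ there are $FU_N$-modules $W_\p$, free of
rank $q^{d(\p)}$ over $F$, and an identification of $FU_N$-modules
\[
M_N=\bigoplus_\p W_\p\otimes_FP_{R(\p)},
\]
with $U_N$ acting trivially on the second factors, such that:
\begin{itemize}
\item[(1)] the $e_L$ with $\p(L)=\p$ and $C(L)=C$ form a basis of
$W_\p\otimes x^C$;
\item[(2)] $Z$ acts on each summand as $1\otimes z$;
\item[(3)] if $F$ is a field, the $W_\p$ are irreducible and pairwise
non-isomorphic.
\end{itemize}
\end{Theorem}

\begin{proof}
For $N=\emptyset$ take $W_\emptyset=F[0]$. For $N\neq\emptyset$ we apply
induction to the summands in Lemma \ref{split}. As the $e_L$ form a basis of
$M_N$, for (1) it is enough to check that
\begin{equation}\label{member}
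e_L\in W_{\p(L)}\otimes x^{C(L)}.
\end{equation}

\noindent\textbf{Case 1: patterns with $n\in R(\p)$.}
These are the filled patterns on $N'$, and they will account for
$M(H)\oplus T_0M(H)$. Take the $U_{N'}$-module $W_\p$ given by induction and let
$A$ act trivially. Put $R'=R(\p)\setminus\{n\}$. For $w\in W_\p$ and
$g\in P_{R'}$ the element $w\otimes g\in M(H)$ is already defined, and we set
\[
w\otimes x_ng=q^{-|\p|}\,T_0(w\otimes g).
\]
This identification is $U_N$-linear by (\ref{act}). For $C\subseteq R'$, part
(1) for $N'$ shows that $w\otimes x^C$ involves only subspaces $Y$ of dimension
$|\p|+|C|$. For these $|H/Y|=q^{|\p|+|R'\setminus C|}$, so Lemma \ref{split}
gives
\[
Z(w\otimes x_nx^C)=w\otimes\big(x_n+q^{|R'\setminus C|}\big)z(x^C)
=w\otimes z(x_nx^C).
\]
Together with the induction hypothesis this proves (2). If $L$ is as in
\ref{pat}(a), then $e_L=e_{\bar L}$ for $n\notin B$ and
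$e_L=q^{-|N\setminus B|}T_0e_{\bar L}$ for $n\in B$. This proves (\ref{member}).

\medskip
\noindent\textbf{Case 2: patterns containing $(n,j)$ with value $\alpha$.}
Removing this pair gives a bijection $\p\mapsto\bar\p$ onto the filled patterns
on $N''=N\setminus\{j,n\}$, with $R(\bar\p)=R(\p)$. Let
\[
\Omega=\{f\in H^*\mid f(\eps_j)=\alpha,\ f(\eps_i)=0\text{ for }i<j\}.
\]
This is the $U_{N'}$-orbit of the form $f_0:h\mapsto\alpha h_j$. As $(j,\alpha)$
varies, these orbits partition $H^*\setminus\{0\}$. So it remains to decompose
$\bigoplus_{f\in\Omega}T_fM(\ker f)$.

For $f\in\Omega$, no vector of $\ker f$ has its last nonzero coordinate in
position $j$. Deleting coordinate $j$ is therefore an isomorphism
$\ker f\to V_{N''}$ which preserves the position and the value of the last
nonzero coordinate. We use it to identify $M(\ker f)$ with $M_{N''}$. For
$u\in U_{N'}$ the map $u:\ker f\to\ker f^u$ then becomes an element $u_f$ of
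$U_{N''}$, and (\ref{act}) gives
\[
T_f(w\otimes g)\,u=T_{f^u}(wu_f\otimes g)
\qquad(w\in W_{\bar\p},\ g\in P_{R(\p)}).
\]
Since $A$ acts on the image of $T_f$ by scalars, the formulas
\[
W_\p=\bigoplus_{f\in\Omega}T_f(W_{\bar\p}\otimes1),\qquad
T_f(w\otimes1)\otimes g=T_f(w\otimes g)
\]
define $U_N$-modules and the required $U_N$-linear identification. Part (2)
holds because $ZT_f=T_fZ$. The rank of $W_\p$ is $|\Omega|\,q^{d(\bar\p)}$, and
$|\Omega|=q^{\#\{i\in N\mid j<i<n\}}$. This rank equals $q^{d(\p)}$, since on
passing from $\bar\p$ to $\p$ each pair $(b,a)\in\bar\p$ with $a<j<b$ adds one
to both terms in the definition of $d$.

Next let $L$ be as in \ref{pat}(b), and put $B'=B\setminus\{n\}\subseteq N'$.
The members of $\X_B$ are the spaces $Y+\F_q(\eps_n+h)$ with $Y\in\X_{B'}$ and
$h\in V_{N\setminus B}$. As $H=Y\oplus V_{N\setminus B}$, each such $Y$ is
annihilated by exactly one $f\in H^*$ satisfying $f(\eps_a)=L_{na}$ for all
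$a\notin B$. The condition $f(Y)=0$ reads
\begin{equation}\label{kerf}
f(\eps_b)+\alpha Y_{bj}+\sum_{a\neq j}L_{na}Y_{ba}=0\qquad(b\in B').
\end{equation}
For $b<j$ it gives $f(\eps_b)=0$, so $f\in\Omega$. Collecting the $Y$ with the
same $f$ we get
\[
e_L=q^{-|\J_B|}\sum_fT_f\Big(\sum_{Y\in\X_{B'},\ Y\subseteq\ker f}
\theta(-\langle L,Y\rangle)[Y]\Big),
\]
where $f$ runs through the forms in $\Omega$ with $f(\eps_a)=L_{na}$ for
$a\notin B$. Our identification replaces $Y$ by the array $\bar Y$ obtained by
deleting column $j$, and $\bar Y$ runs once through all arrays for
$B'\subseteq N''$. Eliminating $Y_{bj}$ by (\ref{kerf}) gives
\[
\langle L,Y\rangle=\langle\bar L,\bar Y\rangle
-\alpha^{-1}\sum_{b\in B'}L_{bj}f(\eps_b).
\]
The last term does not depend on $Y$. So each inner sum is a multiple of
$e_{\bar L}$, and (\ref{member}) follows by induction.

\medskip
Finally let $F$ be a field. In Case 1, $W_\p$ is irreducible by induction. In
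Case 2, the summands $T_f(W_{\bar\p}\otimes1)$ are the eigenspaces of $A$ for
the distinct nontrivial characters $\theta\circ f$, and $U_{N'}$ permutes them
transitively. A nonzero submodule therefore has nonzero intersection with the
summand for $f_0$. Each $u\in U_{N''}$ fixes $f_0$ and satisfies $u_{f_0}=u$, so
this summand is the irreducible $U_{N''}$-module $W_{\bar\p}$. Hence the
submodule contains it, and then contains all summands. Moreover the characters
of $A$ on $W_\p$ distinguish the two cases. In Case 2 they determine
$(j,\alpha)$, and the eigenspace for $f_0$ determines $W_{\bar\p}$. By
induction, in both cases the isomorphism type of $W_\p$ determines $\p$.
\end{proof}

\section{The Specht modules $S^{(n-m,m)}$}

Let $K_{R,k}$ be the module of all $g\in P_R$ which are homogeneous of degree
$k$ and satisfy $zg=g$. Take $N=\{1,\dots,n\}$. By Theorem \ref{dec}(1),
$M^\lambda$ is the sum of the $W_\p\otimes x^C$ with $|\p|+|C|=m$. As the $W_\p$
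are free over $F$, Theorem \ref{dec}(2) gives
\[
S^\lambda=\bigoplus_{|\p|\leqslant m}W_\p\otimes K_{R(\p),\,m-|\p|}.\tag{$*$}
\]
It remains to find a basis of $K_{R,k}$.

\subsection{The fixed points of $z$}

\begin{Defn}
A subset $C\subseteq R$ is \textbf{standard} in $R$ if it contains at most half
of each initial segment of $R$. Equivalently, the tableau with increasing rows
$R\setminus C$ and $C$ is standard. For such a set, go through the $c\in C$ in
increasing order and let $c^-$ be the largest element of $R\setminus C$ below
$c$ which has not yet been used. One exists because $C$ is standard. Put
\[
g_C=\prod_{c\in C}\big(x_c-q^{\kappa(c)}x_{c^-}\big)\in P_R,\qquad
\kappa(c)=\#\{i\in C\mid c^-<i\leqslant c\}.
\]
\end{Defn}

\begin{Lemma}\label{cup}
If $C$ is standard in $R$, then $zg_C=g_C$.
\end{Lemma}

\begin{proof}
We may assume $C\neq\emptyset$. Let $b=\min C$ and $a=b^-$. These are
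neighbours in $R$, and $C\setminus\{b\}$ is standard in
$R_0=R\setminus\{a,b\}$, with the same partners $c^-$. Let $\sigma$ be the
substitution on $P_{R_0}$ which divides $x_i$ by $q$ for all $i>b$, and define
\[
\gamma:P_{R_0}\to P_R,\qquad\gamma(g)=(x_b-qx_a)\,\sigma(g).
\]
Then $g_C=q^{|C|-1}\gamma(g_{C\setminus\{b\}})$, because removing $b$ lowers
$\kappa(c)$ by one if $c^-<a$ and leaves it unchanged if $c^->b$. By induction
it suffices to show that $z\gamma=\gamma z$.

For $D\subseteq R_0$ let $r$ be the number of elements of $R_0\setminus D$ below
$a$, and $s$ the number of elements of $D$ above $b$. Passing from
$D\subseteq R_0$ to $D\cup\{a\}$ or $D\cup\{b\}$ in $R$ raises $\rho(i)$ by one
for the $i\in D$ above $b$, and leaves it unchanged for the other $i\in D$.
Hence
\[
z(x_ax^D)=(x_a+q^r)\,q^s\sigma(zx^D),\qquad
z(x_bx^D)=(x_b+q^{r+1})\,q^s\sigma(zx^D).
\]
Subtract $q$ times the first equation from the second and divide by $q^s$. The
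result is $z\gamma(x^D)=\gamma(zx^D)$.
\end{proof}

\begin{Lemma}\label{half}
If $2k>|R|$, then $K_{R,k}=0$.
\end{Lemma}

\begin{proof}
By Theorem \ref{dec} for the empty pattern on $R$, an element of $K_{R,k}$ may
be regarded as a combination $v$ of $k$-dimensional subspaces of $V_R$ with
$Zv=v$. Fix a $k$-dimensional subspace $X_0$. Let $\mu:M_R\to F$ be the linear
map which sends $[Y]$ to $(-1)^iq^{\binom i2}$ if $Y$ is an $i$-dimensional
subspace of $X_0$, and to zero if $Y\not\subseteq X_0$. If $\dim X=k$, then
$r=\dim(X\cap X_0)\geqslant1$, so the $q$-binomial theorem gives
\[
\mu(Z[X])=\sum_{i=0}^r(-1)^iq^{\binom i2}\begin{bmatrix}r\\i\end{bmatrix}_q
=\prod_{i=0}^{r-1}(1-q^i)=0.
\]
Thus $\mu(v)=\mu(Zv)=0$. But $\mu(v)$ is a unit times the coefficient of $[X_0]$
in $v$.
\end{proof}

\begin{Prop}\label{fixed}
The $g_C$ with $C$ standard in $R$ and $|C|=k$ form a basis of $K_{R,k}$.
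\end{Prop}

\begin{proof}
Order the monomials $x^C$ by the size of $\sum_{c\in C}2^c$. The element $g_C$
lies in $K_{R,k}$ by Lemma \ref{cup}, and its largest monomial is $x^C$, with
coefficient $1$. So it suffices to show that if $x^C$ is the largest monomial of
some nonzero $g\in K_{R,k}$, then $C$ is standard.

We use induction on $|R|$, the case $R=\emptyset$ being clear. Let $r=\max R$
and $R'=R\setminus\{r\}$, and write $g=g'+x_rg''$ with $g',g''\in P_{R'}$. Then
\[
g'+x_rg''=zg=zg'+(x_r+q^{|R|-k})\,zg''.
\]
If $g''\neq0$, this shows $g''\in K_{R',k-1}$. If $g''=0$, then
$g'\in K_{R',k}$. In either case $C\cap R'$ is standard in $R'$ by induction.
The only further condition is $2k\leqslant|R|$, which holds by Lemma \ref{half}.
\end{proof}

\subsection{Standard basis of $S^{(n-m,m)}$}

From now on $N=\{1,\dots,n\}$ and $|B|=m$. We identify $B$ with the row-standard
$\lambda$-tableau having second row $B$, and order these rows, written
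increasingly, lexicographically. For $0\neq v\in M^\lambda$ let $\ttop(v)$ be
the component of $v$ in the last batch in which it has a nonzero component. The
\textbf{$\p$-component} of $S^\lambda$ is its intersection with the span of the
$e_L$ with $\p(L)=\p$.

\begin{Defn}\label{vL}
Call $L\in\X_B$ \textbf{standard} if $C(L)$ is standard in $R(\p(L))$, that is,
if deleting the numbers which occur in $\p(L)$ from the tableau $B$ leaves a
standard tableau. By Theorem \ref{dec}(1) we have $e_L=w_L\otimes x^{C(L)}$ for
a unique $w_L\in W_{\p(L)}$. For standard $L$ put
\[
v_L=w_L\otimes g_{C(L)}
=w_L\otimes\prod_{c\in C(L)}\big(x_c-q^{\kappa(c)}x_{c^-}\big).
\]
Let $\B^\lambda$ be the family of all these $v_L$, and $\B^\lambda_\p$ the
subfamily with $\p(L)=\p$.
\end{Defn}

\begin{Theorem}[Guo \cite{guo}]\label{main}
Let $\lambda=(n-m,m)\vdash n$.
\begin{itemize}
\item[(1)] $\B^\lambda$ is a basis of $S^\lambda$, with $\ttop(v_L)=e_L$, and
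$\B^\lambda_\p$ is a basis of the $\p$-component. An idempotent $e_L$ is the top
of an element of $S^\lambda$ if and only if $L$ is standard.
\item[(2)] These bases are integral: the bases over $F$ are obtained from those
over $\Lambda$ by applying a ring homomorphism $\Lambda\to F$ to the
coefficients.
\item[(3)] Let $F$ be a field. For $s=|\p|\leqslant m$ the $\p$-component is a
direct sum of $\binom{n-2s}{m-s}-\binom{n-2s}{m-s-1}$ copies of the irreducible
module $W_\p$. Hence $\Res^G_US^\lambda$ has exactly $f_c(q)$ irreducible
constituents of dimension $q^c$, where
\[
f_c(t)=\sum_{s=0}^m a_n(s,c)
\left(\binom{n-2s}{m-s}-\binom{n-2s}{m-s-1}\right)(t-1)^s
\]
and $a_n(s,c)$ is the number of unfilled patterns $\p$ on $N$ with $|\p|=s$ and
$d(\p)=c$. This is a polynomial in $t-1$ with non-negative integer coefficients
which depends only on $\lambda$ and $c$.
\end{itemize}
\end{Theorem}

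\begin{proof}
(1) By Theorem \ref{dec}(1), the summands in $(*)$ are the $\p$-components, and
for fixed $\p$ and $C$ the $w_L$ with $\p(L)=\p$ and $C(L)=C$ form a basis of
$W_\p$. Proposition \ref{fixed} now shows that $\B^\lambda_\p$ and $\B^\lambda$
are bases.

Each monomial of $g_C$ other than $x^C$ arises by replacing some elements of $C$
by smaller ones. So each term of $v_L-e_L$ lies in the batch of a set obtained
from $B$ by lowering some elements. Such a set precedes $B$, whence
$\ttop(v_L)=e_L$. It follows that the top of any nonzero combination of the
$v_L$ is a combination of idempotents $e_L$ with $L$ standard. This gives the
last assertion.

(2) There is a homomorphism $\Lambda\to F$ which carries a fixed nontrivial
character of $\F_q$ with values in $\Lambda$ to $\theta$. The formulas which
define $e_L$, $T_f$, $g_C$ and the identification in Theorem \ref{dec} involve
only integers, $q^{-1}$ and values of the character. So they commute with this
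change of scalars, and hence so does the definition of $v_L$.

(3) By $(*)$ and Proposition \ref{fixed}, the multiplicity of $W_\p$ is the
number of standard tableaux of shape $(n-m-s,m-s)$, which is the stated
difference. By Theorem \ref{dec}, $W_\p$ is irreducible of dimension
$q^{d(\p)}$. Finally, a pattern with $s$ pairs has $(q-1)^s$ fillings.
\end{proof}

\begin{Remark}
Since the $W_\p$ are pairwise non-isomorphic, the count without multiplicities
is $\sum_{s\leqslant m}a_n(s,c)(q-1)^s$. Also, any other elements
$v_L'\in S^\lambda$ with $\ttop(v'_L)=e_L$ are related to the $v_L$ by a
unitriangular matrix, and so they too form a basis. The particular vectors
constructed in \cite{guo} involve no standard idempotent besides $e_L$, and by
the proof of (1) this property determines them. They arise from \ref{vL} on
subtracting from $g_C$ integer multiples of earlier $g_D$ until $x^C$ is the
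only standard monomial left. Thus they are integral as well.
\end{Remark}

\begin{Example}
Let $\lambda=(2,2)$. For the empty pattern, $[0]\otimes x^B$ is the sum of all
subspaces in $\X_B$, and the two fixed polynomials are
\[
(x_2-qx_1)(x_4-qx_3)\qquad\text{and}\qquad(x_3-qx_2)(x_4-q^2x_1).
\]
The six patterns with one pair have $d=0,0,0,1,1,2$, and the three with two
pairs have $d=0,1,2$. Hence $f_0=t^2+t$, $f_1=t^2-1$ and $f_2=t^2-t$, which
gives $\dim S^{(2,2)}=q^4+q^2$.
\end{Example}

\subsection{Rank polynomials}

It remains to compare our indexing set with that of \cite{bdjl}. For $L\in\X_B$
and $0\leqslant k\leqslant n$ let $L^{(k)}$ be the rectangular block of $L$ with
rows $b>k$ and columns $a\leqslant k$, and put $N_k=\{1,\dots,k\}$. In our
notation, $L$ is a \textbf{good filling} in the sense of \cite{bdjl} if
\[
\rank L^{(k)}\leqslant|N_k\setminus B|-|N_k\cap B|\qquad\text{for all }k.
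\]
The \textbf{rank polynomial} of $B$ counts the good fillings in $\X_B$. There
are none unless $B$ is standard.

\begin{Theorem}[\cite{bdjl,guo}]
An array $L\in\X_B$ is standard if and only if it is a good filling. The number
of such arrays is $r_B(q)$, where
\[
r_B(t)=\sum_\p(t-1)^{|\p|}\,t^{d(\p)},
\]
summed over the unfilled patterns $\p\subseteq\J_B$ for which $B\cap R(\p)$ is
standard in $R(\p)$. If $B$ is standard, then $r_B(1)=1$. Thus $\B^\lambda$
satisfies the conjecture of Dipper and James.
\end{Theorem}

\begin{proof}
Put $\p=\p(L)$, $R=R(\p)$ and $C=C(L)$. A truncated operation either leaves
$L^{(k)}$ unchanged or acts on it as an elementary row or column operation. By
Remark \ref{trunc}, the rank of $L^{(k)}$ is therefore the number of
$(b,a)\in\p$ with $a\leqslant k<b$. Each of these pairs contributes $1$ to
$|N_k\setminus B|-|N_k\cap B|$, and every other pair of $\p$ contributes $0$.
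Hence
\[
|N_k\setminus B|-|N_k\cap B|-\rank L^{(k)}
=|N_k\cap(R\setminus C)|-|N_k\cap C|,
\]
which proves the equivalence. By Theorem \ref{dec}(1), each filled pattern
$\p\subseteq\J_B$ belongs to exactly $q^{d(\p)}$ arrays in $\X_B$. This gives
the formula for $r_B$. At $t=1$ only the empty pattern contributes.
\end{proof}

\end{document}
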